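\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\reals}{\mathbb R}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\covered}{\lessdot}

\begin{document}
\title[Hamilton paths in lattice quotients]{Hamilton paths in lattice quotients of the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hasse diagram of every lattice quotient of the weak order is known to have a Hamilton path when the Coxeter group is dihedral or of type~A or~B.
We settle the question of whether this holds for all finite Coxeter groups.
It does not: the weak order on $H_3$, and hence on $H_4$, has a quotient with $58$ elements and no Hamilton path.
We prove that it does hold in type~D, the one remaining infinite family.
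Both proofs combine the description of congruences by shards with the projection onto a maximal parabolic subgroup.
Among the irreducible groups, only $E_6$, $E_7$, $E_8$ and $F_4$ are left undecided.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A {\em Hamilton path} in a graph is a path which visits each vertex exactly once.
We call a finite lattice {\em traceable} if its Hasse diagram, viewed as an undirected graph, has a Hamilton path.
When the elements of the lattice are combinatorial objects, such a path is a {\em Gray code}, a listing in which each object differs from the previous one by a small change.
Several classical Gray codes~\cite{survey} arise in this way from lattice quotients of the weak order on the symmetric group.
The weak order itself gives the Steinhaus--Johnson--Trotter listing of permutations, the Tamari lattice gives listings of binary trees by rotations~\cite{Lucas}, and the Boolean lattice gives the binary reflected code.

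Pilaud and Santos~\cite{PS} realized the Hasse diagram of each lattice quotient of the weak order on the symmetric group as the graph of a polytope, and Hoang and M\"utze~\cite{HM} proved that all of these quotients are traceable.
Brenner, Cardinal, McConville, Merino and M\"utze~\cite{BCMMM} extended that theorem to quotients of the poset of regions of a supersolvable arrangement with a canonical base region.
Their result covers the Coxeter groups of types A and B and the dihedral groups.
No other irreducible Coxeter arrangement is supersolvable.
For an arbitrary finite Coxeter group, Conway, Sloane and Wilks~\cite{CSW} showed that the weak order itself is traceable, and the same is known for further simplicial arrangements~\cite{KSSW}.
These last results do not address quotients.
Whether every lattice quotient of every finite weak order is traceable has, to our knowledge, remained open, even in type~D.

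We answer this question in the negative, and we prove that the answer is positive in type~D.
Theorem~\ref{H3} exhibits a quotient of the weak order on $H_3$ whose Hasse diagram is bipartite, with parts of sizes $30$ and $28$.
Theorem~\ref{Dn} states that every lattice quotient of the weak order on $D_n$ is traceable.
Thus traceability of all quotients holds in each infinite family of finite Coxeter groups and fails for $H_3$ and $H_4$.
We do not decide the cases $E_6$, $E_7$, $E_8$ and $F_4$.

The tools come from Reading's study of lattice congruences of the weak order~\cite{congruence}.
There a congruence is described by removing pieces of the reflecting hyperplanes, called {\em shards}, subject to local forcing rules, and the projection onto a parabolic subgroup is identified as a congruence of this kind.
In the supersolvable case the fibers of a suitable projection are chains, and the paths of~\cite{HM,BCMMM} run up and down these chains alternately.
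We start from the same zigzag.
In types $D_n$ and $H_3$ a fiber may contain a square, and then the zigzag misses one of its corners.
In type~D the forcing rules make the squares occur in parallel families, and this lets us recover the missed corners.
In $H_3$ the rules allow isolated squares, which we place so that the two parts of a bipartite graph become unequal.
Such an imbalance is a familiar obstruction to Gray codes; see for example~\cite{SSW}.

Sections~\ref{lattice} and~\ref{weak} collect what we need about quotients, the weak order and shards.
Section~\ref{fibers} describes the fibers of a quotient over a parabolic subgroup.
Types $D_n$ and $H_3$ are treated in Sections~\ref{sec D} and~\ref{sec H}, and Section~\ref{examples} contains the resulting classification and a further example.

\section{Quotients of a finite lattice}
\label{lattice}

An {\em edge} of a finite lattice $L$ is a cover relation $x\covered y$.
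Words such as ``adjacent'' and ``path'' refer to the undirected graph formed by the edges.
A {\em congruence} $\Theta$ on $L$ is an equivalence relation $\equiv$ compatible with joins and meets.
We say that $\Theta$ {\em contracts} the edge $x\covered y$ if $x\equiv y$, and otherwise that it {\em keeps} the edge.
The restriction of $\Theta$ to an interval is a congruence, also denoted by $\Theta$.

The following facts are standard; see \cite[Section~2]{con_app}.

\begin{lemma}
\label{basic}
Let $\Theta$ be a congruence on a finite lattice $L$.
\begin{enumerate}
\item[(i)] Each class is an interval.
In particular, two elements are congruent if and only if they are joined by a path of contracted edges.
\item[(ii)] The edges of $L/\Theta$ are exactly the images of the kept edges of $L$.
\item[(iii)] The image of an interval $I$ is an interval of $L/\Theta$, isomorphic to $I/\Theta$.
\item[(iv)] If $L=L_1\times L_2$, then $\Theta$ is the product of a congruence on $L_1$ and a congruence on $L_2$.
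\end{enumerate}
\end{lemma}

A {\em circuit} in $L$ is a sequence of $k\ge2$ distinct elements in which each element is adjacent to the next and the last is adjacent to the first.
The case $k=2$ is allowed, so a circuit is either a single edge or a cycle.

\section{The weak order and its shards}
\label{weak}

Let $(W,S)$ be a finite Coxeter system, realized as a reflection group with a fixed set of positive roots.
We refer to~\cite{BB} for background.
The elements of $W$ are identified with the closed regions of the arrangement of reflecting hyperplanes.
The identity corresponds to the region $B$ on which the positive roots are nonnegative.
In the (right) weak order, $w\le w'$ means that every hyperplane separating $w$ from $B$ also separates $w'$ from $B$.
This order is a lattice, which we also call $W$.
An edge of $W$ joins two regions with a common wall, and we say that it {\em crosses} the hyperplane of that wall.

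For a point $z$, the regions containing $z$ form an interval $W(z)$.
This interval is the weak order on the stabilizer of $z$, taken with respect to the positive roots that vanish at $z$.
When the stabilizer has rank two, $W(z)$ is called a {\em polygon}.
The polygons are the cosets $wW_{\set{r,s}}$ for distinct $r,s\in S$.
Each consists of two chains with a common bottom and a common top.
Its two {\em bottom edges} are those at the minimal element, its two {\em top edges} are those at the maximal element, and the rest are its {\em side edges}.
Each bottom edge crosses the same hyperplane as the top edge of the other chain, and these two edges are called {\em opposite}.

Whenever a side edge of a polygon $W(z)$ crosses a hyperplane $H$, we {\em cut} $H$ along the intersection of the hyperplanes containing $z$.
The closures of the pieces into which the hyperplanes are cut are the {\em shards}.
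A hyperplane bounding $B$ is never cut.
The description of congruences by shards in \cite[Theorem~25]{hyperplane} and \cite[Section~3]{congruence} has the following local form; see also \cite[Section~9-6]{regions}.

\begin{theorem}
\label{forcing}
A set $C$ of edges of $W$ is the set of edges contracted by some congruence if and only if the following conditions hold in every polygon.
\begin{enumerate}
\item[(i)] A bottom edge is in $C$ if and only if the opposite top edge is in $C$.
\item[(ii)] If a bottom edge is in $C$, then all side edges are in $C$.
\end{enumerate}
\end{theorem}

Condition (i) says that the edges whose walls lie in a given shard are either all contracted or all kept.
We call the shard contracted or kept accordingly.
Every shard is a union of walls.
So if a kept shard of $H$ contains a point $z$, then some kept edge of $W(z)$ crosses $H$.
If $z\in H$ lies on no cut of $H$, then only one shard of $H$ contains $z$.

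\begin{lemma}
\label{same wall}
Two kept edges with the same image in $W/\Theta$ cross the same hyperplane.
\end{lemma}
\begin{proof}
The union of the regions in an interval of $W$ is an intersection of half-spaces.
The two classes joined by the given edges therefore form convex cones with disjoint interiors.
A hyperplane separating these cones contains their intersection, and hence contains the walls of both edges.
\end{proof}

\section{Parabolic fibers}
\label{fibers}

Fix $s\in S$, put $K=S-\set{s}$, and let $w_0(K)$ be the longest element of the parabolic subgroup $W_K$.
For $w\in W$, let $w_K=w\meet w_0(K)$.
Geometrically, $w_K$ is the region of the arrangement of $W_K$ which contains $w$.
By \cite[Proposition~6.3 and Corollary~6.10]{congruence}, the map $w\mapsto w_K$ is a lattice homomorphism, and its fibers form the smallest congruence contracting the edge $1\covered s$.
This has the following immediate consequence.

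\begin{lemma}
\label{support}
Suppose $\Theta$ contracts $1\covered s$.
Then $W/\Theta\cong W_K/\Theta$, and $\Theta$ contracts every edge that crosses the hyperplane of a root whose support contains $s$.
\end{lemma}

For $x\in W_K$, put $F_x=\set{w\in W:w_K=x}$.
If $m$ is the top element of $F_1$, then $F_x=xF_1$ is the interval from $x$ to $xm=x\join m$.
Its maximal chains cross exactly those hyperplanes that do not belong to $W_K$.
Now fix a congruence $\Theta$ on $W$, and write $L=W/\Theta$ and $L'=W_K/\Theta$.

\begin{lemma}
\label{fiber lemma}
For $\xi\in L'$, the image $F_\xi$ of $F_x$ in $L$ is the same for all $x\in\xi$, and the intervals $F_\xi$ partition $L$.
If $\xi$ and $\eta$ are adjacent in $L'$, then the bottom elements of $F_\xi$ and $F_\eta$ are adjacent in $L$, and so are their top elements.
If $1\covered s$ is kept, then each $F_\xi$ has at least two elements.
\end{lemma}
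\begin{proof}
Let $x,y\in W_K$.
Since $xm=x\join m$ and $x=xm\meet w_0(K)$, we have $x\equiv y$ if and only if $xm\equiv ym$ (compare \cite[Lemma~6.4]{congruence}).
If $x\equiv y$ and $w\in F_y$, then $(w\join x)\meet xm$ lies in $F_x$ and is congruent to $(w\join y)\meet ym=w$.
Conversely, if an element of $F_x$ is congruent to an element of $F_y$, then meeting both with $w_0(K)$ gives $x\equiv y$.
This proves the first assertion.

An edge of $L'$ is the image of a kept edge $x\covered y$ of $W_K$.
Then $xm\covered ym$ is also a kept edge, which proves the second assertion.
Finally, the hyperplane of $s$ is a single shard, and every maximal chain of $F_x$ crosses it.
\end{proof}

We call the intervals $F_\xi$ the {\em fibers} of $L$.
The next lemma is the zigzag construction used in~\cite{HM,BCMMM}.

\begin{lemma}
\label{zigzag}
Suppose $L'$ is traceable, and choose a maximal chain in each fiber.
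Then $L$ has a path whose vertex set is the union of the chosen chains and which contains each of them as a subpath.
\end{lemma}
\begin{proof}
Follow a Hamilton path of $L'$, going up the first chain, down the second, up the third, and so on.
By Lemma~\ref{fiber lemma}, each chain ends at a vertex adjacent to the start of the next.
\end{proof}

The interval $F_1$ is a chain for $A_{n-1}\subset A_n$, for $B_{n-1}\subset B_n$ and for $A_1\subset I_2(k)$.
Induction on the rank therefore recovers the known cases.

\begin{proposition}[\cite{HM,BCMMM}]
\label{known}
If $W$ is of type $A_n$, $B_n$ or $I_2(k)$, then every lattice quotient of $W$ is traceable.
\end{proposition}

We need one more fact about type A.

\begin{lemma}
\label{circuits}
If $L$ is a lattice quotient of $A_n$ with at least two elements, then $L$ can be partitioned into circuits.
\end{lemma}
\begin{proof}
We use induction on $n$, with $W_K=A_{n-1}$.
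If $1\covered s$ is contracted, then $L\cong L'$ and we are done.
So assume it is kept.
The fibers are then chains with at least two elements.
If $L'$ has only one element, then all generators other than $s$ are contracted, and repeated use of Lemma~\ref{support} shows that $L$ is a single edge.

Otherwise partition $L'$ into circuits.
Since an even cycle splits into edges, we may assume that each circuit is an edge or an odd cycle.
The two fibers over an edge form a cycle.
Consider the fibers over an odd cycle.
If one of them has an even number of elements, split that fiber into edges, and group the other fibers into adjacent pairs, each of which forms a cycle.
If all of them have an odd number of elements, use the cycle formed by their bottom elements, and split the rest of each fiber into edges.
\end{proof}

\section{Quotients of $D_n$}
\label{sec D}

In this section $W=D_n$ with $n\ge4$.
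We first locate the elements that the zigzag misses, then show that they never occur in isolation, and finally insert them into the path.

Let $e_1,\ldots,e_n$ be the standard basis of $\reals^n$.
Indices range over $\set{\pm1,\ldots,\pm n}$, with the conventions $e_{-i}=-e_i$ and $z_{-i}=-z_i$ for $z\in\reals^n$.
The positive roots are the vectors $e_k-e_i$ with $i<k$ and $i\neq-k$.
The simple roots are $e_2+e_1$ and $e_{k+1}-e_k$ for $1\le k<n$.
Every polygon is a square or a hexagon, and a side edge of a hexagon crosses the hyperplane whose root is the sum of the other two.
Hence:
\begin{equation}
\label{cuts}
\begin{gathered}
\text{for $i<k$, the hyperplane $z_i=z_k$ is cut exactly along the subspaces}\\
\text{$z_i=z_j=z_k$ with $i<j<k$ and $j\notin\set{-i,-k}$.}
\end{gathered}
\end{equation}

Let $s$ be the reflection for $e_n-e_{n-1}$, so that $W_K=D_{n-1}$.
A region $x$ of $W_K$ is specified by the following data: the index $a=a(x)\in\set{1,\ldots,n-1}$ for which $|z_a|$ is smallest, the signs of the other $n-2$ coordinates, and the order of their absolute values.
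In the interior of $x$, the numbers $z_j$ with $|j|<n$ come in a fixed order, except that the middle two, $z_a$ and $z_{-a}$, may come in either order.
An element of $F_x$ is determined by the set of those $j$ with $z_n<z_j$, and $F_x$ is ordered by inclusion of these sets.
Thus $F_x$ consists of a chain of $n-2$ elements, then a square, then another chain of $n-2$ elements.
The edges of the square cross the hyperplanes $z_n=z_a$ and $z_n=z_{-a}$.

Fix a congruence $\Theta$, and let $L$ and $L'$ be as in Section~\ref{fibers}.
If some edge of the square of $F_x$ is contracted, then the corresponding fiber of $L$ is a chain.
Otherwise the square survives in $L$, and we call its image a {\em diamond}.
A fiber has at most one diamond, and deleting either middle element of the diamond leaves a maximal chain of the fiber.

A {\em site} is a point $\rho\in\reals^n$ such that $\rho_n=\rho_a=0$ for some $a\in\set{1,\ldots,n-1}$ and all other coordinates are $\pm1$.
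Each region $x$ of $W_K$ contains exactly one site, the one given by $a(x)$ and the signs of $x$.
The roots vanishing at a site $\rho$ are $\pm e_n\pm e_a$ and the roots $e_j-e_i$ with $\rho_i=\rho_j\ne0$.
They form a system of type $A_{n-3}\times A_1\times A_1$.
So $W(\rho)$ is the product of a weak order of type $A_{n-3}$ with a square.
The copies of the square in this product are the squares of the intervals $F_x$ for which $x$ contains $\rho$.
By Lemma~\ref{basic}(iv), either all of these squares survive or none does.
In the first case we call $\rho$ {\em active}.
For an active site, the image of $W(\rho)$ is an interval of $L$ of the form
\begin{equation}
\label{product}
Q_\rho\times\set{b,p,q,t},
\end{equation}
where $Q_\rho$ is a lattice quotient of $A_{n-3}$ and $\set{b,p,q,t}$ is a square with bottom $b$ and top $t$.
For $\theta\in Q_\rho$ we write $b_\theta,p_\theta,q_\theta,t_\theta$ for the four elements over $\theta$.

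\begin{lemma}
\label{families}
Each diamond of $L$ equals $\set{b_\theta,p_\theta,q_\theta,t_\theta}$ for exactly one active site $\rho$ and exactly one $\theta\in Q_\rho$, and each such set is a diamond.
\end{lemma}
\begin{proof}
Only the uniqueness of $\rho$ needs proof.
Suppose the squares of $F_x$ and $F_y$ map to the same diamond.
By Lemma~\ref{fiber lemma} we have $x\equiv y$, so $x$ and $y$ are joined by a path of contracted edges in $W_K$.
For every $x'$ on this path, $F_{x'}$ maps onto the same fiber, so its square maps onto the same diamond.
By Lemma~\ref{same wall}, all of these squares cross the same two hyperplanes.
Thus $a(x')$ is constant along the path.
An edge of $W_K$ that does not change the index $a$ only exchanges the absolute values of two other coordinates, and it preserves their signs.
Hence $x$ and $y$ contain the same site.
\end{proof}

The next lemma is where the forcing rules enter.

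\begin{lemma}
\label{not alone}
Let $\rho$ be an active site.
Then $|Q_\rho|\ge2$, except possibly when $n=4$ and $\rho=\pm(0,1,-1,0)$.
\end{lemma}
\begin{proof}
Let $\rho_a=\rho_n=0$ with $1\le a<n$.
For $v\in\set{1,-1}$, put
\[J_v=\set{j:\ -a<j<n,\ \rho_j=v}.\]
Together, $J_1$ and $J_{-1}$ contain all indices strictly between $-a$ and $n$ except $a$.
So $|J_1|+|J_{-1}|=n+a-3$.
This is at least $3$ unless $n=4$ and $a=1$, and in that case the two indices are $2$ and $3$.
Thus, apart from the stated exceptions, we can choose $v$ with $|J_v|\ge2$.
Let $i<j$ be the two smallest elements of $J_v$.

For $0\le\tau\le1$, let $\rho(\tau)$ be the point obtained from $\rho$ by setting $z_n=z_{-a}=\tau v$.
Then $\rho(0)=\rho$, and we write $\sigma=\rho(1)$.
All of these points lie on the two hyperplanes
\[H=\set{z_{-a}=z_n}\qquad\text{and}\qquad H'=\set{z_i=z_j}.\]
For $\tau<1$, the point $\rho(\tau)$ lies on no cut of $H$.
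Indeed, each coordinate that occurs in~\eqref{cuts} for $H$ is $\pm1$, whereas $|z_n|<1$.
So the shard of $H$ containing $\rho$ also contains $\sigma$.
This shard is kept because $\rho$ is active.
Therefore some kept edge of $W(\sigma)$ crosses $H$.

All coordinates of $\sigma$ are $\pm1$.
The roots vanishing at $\sigma$ form a system of type $A_{n-1}$, whose simple roots are the differences $e_l-e_k$ for consecutive elements $k<l$ of the set $\set{k:\sigma_k=v}$.
The elements of this set between $-a$ and $n$ are $-a$, the elements of $J_v$, and $n$.
So $e_j-e_i$ is a simple root of this system, and it lies in the support of $e_n-e_{-a}$.
Lemma~\ref{support}, applied to $W(\sigma)$, now shows that some kept edge of $W(\sigma)$ crosses $H'$.

No point $\rho(\tau)$ with $0\le\tau\le1$ lies on a cut of $H'$.
Indeed, at such a point $z_i=z_j=v$, while for $i<k<j$ the coordinate $z_k$ is $-v$ if $k\ne a$ and is $-\tau v$ if $k=a$.
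Thus a single shard of $H'$ contains both $\sigma$ and $\rho$, and by the previous paragraph it is kept.
So some kept edge of $W(\rho)$ crosses $H'$.
This edge belongs to the factor of type $A_{n-3}$, and hence $|Q_\rho|\ge2$.
\end{proof}

The exceptional sites can be avoided by using the symmetry of the diagram of $D_4$.

\begin{lemma}
\label{triality}
Let $n=4$.
After replacing $\Theta$ by its image under a suitable automorphism of the weak order, every active site has $|Q_\rho|\ge2$.
\end{lemma}
\begin{proof}
Write $\alpha_0=e_3-e_2$, $\alpha_1=e_2-e_1$, $\alpha_2=e_2+e_1$ and $\alpha_3=e_4-e_3$.
Every permutation of $\alpha_1,\alpha_2,\alpha_3$ is induced by an orthogonal map that fixes $\alpha_0$ and acts as an automorphism of the weak order.
At the point $(0,1,-1,0)$ the roots $\alpha_1,\alpha_2,\alpha_3$ all take the value $1$.
So these maps fix both exceptional sites.

The positive roots vanishing at an exceptional site $\rho$ are the three roots $\beta_k=\alpha_0+\alpha_1+\alpha_2+\alpha_3-\alpha_k$, namely
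\[\beta_1=e_4+e_1,\qquad \beta_2=e_4-e_1,\qquad \beta_3=e_3+e_2.\]
The interval $W(\rho)$ is a cube, and each of its three parallel classes of edges is either kept or contracted.
Call $k$ {\em bad at $\rho$} if the class of $\beta_k$ is contracted and the other two classes are kept.
Then $\rho$ is active with $|Q_\rho|=1$ exactly when $3$ is bad at $\rho$.
At most one index is bad at each of the two exceptional sites, so some $k\in\set{1,2,3}$ is bad at neither.
Apply an automorphism taking $\alpha_k$ to $\alpha_3$.
For the resulting congruence the exceptional sites satisfy the claim, and Lemma~\ref{not alone} handles the other sites.
\end{proof}

\begin{theorem}
\label{Dn}
Every lattice quotient of the weak order on $D_n$ is traceable.
\end{theorem}
\begin{proof}
We use induction on $n$.
The case $D_3=A_3$ is part of Proposition~\ref{known}, so let $n\ge4$.
By Lemmas~\ref{not alone} and~\ref{triality}, we may assume that $|Q_\rho|\ge2$ for every active site $\rho$.
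By Lemma~\ref{circuits}, we can partition each $Q_\rho$ into circuits.

Delete the element $q_\theta$ from each diamond.
By Lemma~\ref{families}, this leaves one maximal chain in each fiber.
Since $L'$ is traceable by induction, Lemma~\ref{zigzag} gives a path that visits all of $L$ except the elements $q_\theta$.
For every $\theta$, it passes consecutively through $b_\theta,p_\theta,t_\theta$, in one direction or the other.

We now treat the circuits one at a time, maintaining a path $P$ with two properties.
First, $P$ misses exactly those elements $q_\theta$ for which $\theta$ lies in an untreated circuit.
Second, for each such $\theta$, the elements $b_\theta,p_\theta,t_\theta$ are consecutive in $P$.
Let $\theta_1,\ldots,\theta_k$ be an untreated circuit, numbered so that $p_{\theta_1}$ precedes $p_{\theta_k}$ in $P$.
Write
\[P=X,\ p_{\theta_1},\ Y,\ p_{\theta_k},\ Z\]
for subpaths $X$, $Y$ and $Z$.
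The last vertex of $X$ and the first vertex of $Y$ are $b_{\theta_1}$ and $t_{\theta_1}$ in some order, so both are adjacent to $p_{\theta_1}$ and to $q_{\theta_1}$.
In the same way, the last vertex of $Y$ and the first vertex of $Z$ are adjacent to $p_{\theta_k}$ and to $q_{\theta_k}$.
By~\eqref{product}, the sequence $q_{\theta_1},\ldots,q_{\theta_k}$ is a path, and $p_{\theta_1}$ is adjacent to $p_{\theta_k}$.
Therefore, writing $\overline Y$ for the reverse of $Y$, the sequence
\[X,\ q_{\theta_1},\ldots,q_{\theta_k},\ \overline Y,\ p_{\theta_1},\ p_{\theta_k},\ Z\]
is a path.
Its vertices are those of $P$ together with $q_{\theta_1},\ldots,q_{\theta_k}$.
Distinct diamonds are disjoint, so the triple $b_\theta,p_\theta,t_\theta$ of any other untreated diamond lies entirely within $X$, $Y$ or $Z$, and it is still consecutive.
Thus both properties are preserved.
When all circuits have been treated, we have a Hamilton path.
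\end{proof}

\section{A quotient of $H_3$}
\label{sec H}

In this section we list the polygons of $H_3$ and use Theorem~\ref{forcing} to construct a quotient that is not traceable.
Let $W$ have generators $r,s,t$ with $(rs)^5=(st)^3=(rt)^2=1$.
We project onto $W_K$ for $K=\set{r,s}$, so the omitted generator is now $t$.

The top element $m$ of $F_1$ has length $15-5=10$.
The two words
\[tsrs\;tr\;srst\qquad\text{and}\qquad tsrs\;rt\;srst\]
admit no braid move other than the commutation which exchanges them.
By Tits's solution of the word problem, they are reduced, and they are the only reduced words for the element they represent.
Both begin with $t$, so this element lies in $F_1$, and by its length it is $m$.
Number the letters of the first word $1,\ldots,10$.
Order these numbers as usual, except that $5$ and $6$ are incomparable.
The twelve elements of $F_1$ then correspond to the order ideals of this poset, and we identify them with these ideals.
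Each element of $W$ is uniquely a product $xu$ with $x\in W_K$ and $u\in F_1$.
An edge inside $F_x$ adds a letter $k$ to the ideal $u$.
We call it a {\em vertical} edge with label $(x,k)$.
All other edges are called {\em horizontal}.

Each generator $g\in K$ can be moved through a word for $m$ by five braid relations.
For $g=s$ they are
\[s\cdot ts=ts\cdot t,\quad t\cdot r=r\cdot t,\quad t\cdot st=st\cdot s,\quad s\cdot rsrs=rsrs\cdot r,\quad r\cdot t=t\cdot r,\]
and for $g=r$ they are
\[r\cdot t=t\cdot r,\quad r\cdot srsr=srsr\cdot s,\quad s\cdot ts=ts\cdot t,\quad t\cdot r=r\cdot t,\quad t\cdot st=st\cdot s.\]
These relations divide the letters into the following {\em blocks}:
\[\begin{array}{ll}
g=s:&(1,2),\ (3),\ (4,5),\ (6,7,8,9),\ (10),\\[2pt]
g=r:&(1),\ (2,3,4,6),\ (5,7),\ (8),\ (9,10).
\end{array}\]
Let $x\covered xg$ be an edge of $W_K$, and let $(k_1,\ldots,k_l)$ be a block for $g$.
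The corresponding relation gives a polygon of $W$.
One of its chains climbs the vertical edges $(x,k_1),\ldots,(x,k_l)$ and ends with a horizontal edge.
The other chain starts with a horizontal edge and then climbs $(xg,k_1),\ldots,(xg,k_l)$.
The two horizontal edges are opposite, and $(x,k_1)$ is opposite to $(xg,k_l)$.

The ten edges of $W_K$ give $50$ polygons of this kind.
There are also ten squares, one in each $F_x$, and the two decagons $W_K$ and $W_Km$.
Since $W$ has $120/10+120/6+120/4=62$ polygons in all, this list is complete.
In particular, every horizontal edge joins $xu$ to $xgu$, where the ideal $u$ is the union of an initial sequence of blocks for $g$.

For $x\in W_K$, define a set $U(x)$ of letters as follows.
\[\begin{array}{l|l@{\qquad\quad}l|l}
x&U(x)&x&U(x)\\\hline
1&1,2,6&r&1,2,3,4,6\\
s&1,2,9&rs&1,2,3,5,6,8,9\\
sr&1,3,4,6,10&rsr&1,6,7,8,10\\
srs&2,3,5,6,8,9,10&rsrs&2,9,10\\
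srsr&6,7,8,9,10&srsrs=rsrsr&6,9,10
\end{array}\]

\begin{lemma}
\label{table}
Let $x\covered xg$ be an edge of $W_K$, and let $G=(k_1,\ldots,k_l)$ be a block for $g$.
\begin{enumerate}
\item[(i)] Either $G$ is disjoint from both $U(x)$ and $U(xg)$, or $k_1\in U(x)$ and $k_l\in U(xg)$.
\item[(ii)] The numbers $|G\cap U(x)|$ and $|G\cap U(xg)|$ have the same parity.
\end{enumerate}
\end{lemma}
\begin{proof}
The table below gives the characteristic vectors of $U(x)$ and $U(xg)$, with the letters arranged in the blocks for $g$.
\[\begin{array}{lc|l|l}
x&g&U(x)&U(xg)\\\hline
1&s&\mathtt{11\ 0\ 00\ 1000\ 0}&\mathtt{11\ 0\ 00\ 0001\ 0}\\
sr&s&\mathtt{10\ 1\ 10\ 1000\ 1}&\mathtt{01\ 1\ 01\ 1011\ 1}\\
srsr&s&\mathtt{00\ 0\ 00\ 1111\ 1}&\mathtt{00\ 0\ 00\ 1001\ 1}\\
r&s&\mathtt{11\ 1\ 10\ 1000\ 0}&\mathtt{11\ 1\ 01\ 1011\ 0}\\
rsr&s&\mathtt{10\ 0\ 00\ 1110\ 1}&\mathtt{01\ 0\ 00\ 0001\ 1}\\\hline
1&r&\mathtt{1\ 1001\ 00\ 0\ 00}&\mathtt{1\ 1111\ 00\ 0\ 00}\\
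s&r&\mathtt{1\ 1000\ 00\ 0\ 10}&\mathtt{1\ 0111\ 00\ 0\ 01}\\
srs&r&\mathtt{0\ 1101\ 10\ 1\ 11}&\mathtt{0\ 0001\ 01\ 1\ 11}\\
rs&r&\mathtt{1\ 1101\ 10\ 1\ 10}&\mathtt{1\ 0001\ 01\ 1\ 01}\\
rsrs&r&\mathtt{0\ 1000\ 00\ 0\ 11}&\mathtt{0\ 0001\ 00\ 0\ 11}
\end{array}\]
In each row, a block is either zero on both sides, or begins with $\mathtt1$ on the left and ends with $\mathtt1$ on the right.
The numbers of ones in corresponding blocks have the same parity.
\end{proof}

\begin{theorem}
\label{H3}
The weak order on $H_3$ has a lattice quotient whose Hasse diagram is bipartite, with parts of sizes $30$ and $28$.
This quotient is not traceable.
\end{theorem}
\begin{proof}
Let $C$ be the set of vertical edges whose label $(x,k)$ has $k\notin U(x)$.
We check the conditions of Theorem~\ref{forcing}.
The decagons $W_K$ and $W_Km$ have no edge in $C$.
In the square of $F_x$, opposite edges have the same label, and there are no side edges.
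For the other $50$ polygons, both conditions follow from Lemma~\ref{table}(i).
So $C$ is the set of edges contracted by a congruence $\Theta$.
Since all horizontal edges are kept, each class lies in some $F_x$.
The classes in $F_x$ correspond, by the map $xu\mapsto u\cap U(x)$, to the order ideals of the subposet $U(x)$.

Give $xu$ the color $\ell(x)+|u\cap U(x)|$ modulo $2$, where $\ell$ denotes length.
A contracted edge preserves the color, so the classes are colored.
A kept vertical edge changes the color.
A horizontal edge changes it too, because $\ell(x)$ changes by one while the parity of $|u\cap U(x)|$ is unchanged by Lemma~\ref{table}(ii).
By Lemma~\ref{basic}(ii), this is a proper $2$-coloring of the Hasse diagram of $W/\Theta$.

Each set $U(x)$ has odd size.
A maximal chain of its order ideals therefore has an even number $|U(x)|+1$ of elements, half of each color.
Summed over all $x$, these chains contain $56$ elements.
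The poset $U(x)$ has one further order ideal when it contains both $5$ and $6$, and no further ideal otherwise.
It contains both only for $x=srs$ and $x=rs$.
For $x=srs$ the further ideal has three elements and $\ell(x)=3$.
For $x=rs$ it has four elements and $\ell(x)=2$.
Both have color $0$.
Hence there are $30$ classes of color $0$ and $28$ of color $1$.
The colors alternate along any path, so no path visits all $58$ classes.
\end{proof}

\section{Consequences and examples}
\label{examples}

\subsection*{The classification}
Theorems~\ref{Dn} and~\ref{H3} combine with the known cases as follows.

\begin{theorem}
\label{classification}
Let $W$ be a finite Coxeter group.
If every irreducible component of $W$ is of type A, B or D or is dihedral, then every lattice quotient of $W$ is traceable.
If $W$ has a component of type $H_3$ or $H_4$, then some lattice quotient of $W$ is not traceable.
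\end{theorem}
\begin{proof}
By Lemma~\ref{basic}(iv), a quotient of $W$ is a product of quotients of its components.
A product of traceable lattices is traceable, since its Hasse diagram contains a spanning grid.
So the first assertion follows from Proposition~\ref{known} and Theorem~\ref{Dn}.
In the second case $W$ has a parabolic subgroup of type $H_3$, whose weak order is a lattice quotient of $W$.
The lattice of Theorem~\ref{H3} is then a quotient of $W$ as well.
\end{proof}

\subsection*{A restriction of the arrangement of $D_4$}
Theorem~\ref{Dn} does not extend to restrictions of the arrangement of type~D.
Restricting the arrangement of $D_4$ to the hyperplane of $\alpha_0$ gives the simplicial arrangement in $\reals^3$ defined by the seven linear forms
\[x,\quad y,\quad z,\quad x+y,\quad x+z,\quad y+z,\quad x+y+z.\]
Take the positive orthant as the base region.
In each intersection of three of these planes along a line, one form is the sum of the other two, and only its plane is cut.
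So the shards in the plane $x+y+z=0$ force no others.
By \cite[Theorem~25]{hyperplane}, removing them defines a lattice congruence, whose classes are the regions of the other six planes.

Color each of these regions by the parity of the number of negative forms on it.
Each of the six orthants with mixed signs contains four regions, two of each color.
The positive and negative orthants are single regions, and both are even.
The quotient is thus bipartite with parts of sizes $14$ and $12$, and it is not traceable.

\subsection*{Remaining cases}
In $E_6$, $E_7$, $E_8$ and $F_4$, the fibers over a maximal parabolic subgroup contain several overlapping squares.
The rerouting in the proof of Theorem~\ref{Dn} relies on the diamonds being disjoint, so it does not apply directly.
We do not know whether all lattice quotients of these four groups are traceable.

\begin{thebibliography}{99}

\bibitem{BB}
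A.~Bj\"orner and F.~Brenti,
\textit{Combinatorics of Coxeter Groups},
Graduate Texts in Mathematics \textbf{231}, Springer, 2005.

\bibitem{BCMMM}
S.~Brenner, J.~Cardinal, T.~McConville, A.~Merino and T.~M\"utze,
\textit{Traversing regions of supersolvable hyperplane arrangements and their lattice quotients},
arXiv:2507.14327.

\bibitem{CSW}
J.~H. Conway, N.~J.~A. Sloane and A.~R. Wilks,
\textit{Gray codes for reflection groups},
Graphs Combin. \textbf{5} (1989), 315--325.

\bibitem{HM}
H.~P. Hoang and T.~M\"utze,
\textit{Combinatorial generation via permutation languages. II. Lattice congruences},
Israel J. Math. \textbf{244} (2021), 359--417.

\bibitem{KSSW}
V.~K\"orber, T.~Schnieders, J.~Stricker and J.~Walizadeh,
\textit{Hamiltonian cycles in simplicial and supersolvable arrangements},
preprint, 2025.

\bibitem{Lucas}
J.~M. Lucas,
\textit{The rotation graph of binary trees is Hamiltonian},
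J. Algorithms \textbf{8} (1987), 503--535.

\bibitem{survey}
T.~M\"utze,
\textit{Combinatorial Gray codes---an updated survey},
Electron. J. Combin., Dynamic Survey DS26 (2023).

\bibitem{PS}
V.~Pilaud and F.~Santos,
\textit{Quotientopes},
Bull. Lond. Math. Soc. \textbf{51} (2019), 406--420.

\bibitem{hyperplane}
N.~Reading,
\textit{Lattice and order properties of the poset of regions in a hyperplane arrangement},
Algebra Universalis \textbf{50} (2003), 179--205.

\bibitem{congruence}
N.~Reading,
\textit{Lattice congruences of the weak order},
Order \textbf{21} (2004), 315--344.

\bibitem{con_app}
N.~Reading,
\textit{Lattice congruences, fans and Hopf algebras},
J. Combin. Theory Ser. A \textbf{110} (2005), 237--273.

\bibitem{regions}
N.~Reading,
\textit{Lattice theory of the poset of regions},
in Lattice Theory: Special Topics and Applications, Vol.~2, Birkh\"auser, 2016, 399--487.

\bibitem{SSW}
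C.~D. Savage, M.~B. Squire and D.~B. West,
\textit{Gray code results for acyclic orientations},
Congr. Numer. \textbf{96} (1993), 185--204.

\end{thebibliography}

\end{document}
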